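\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Zero-sum theorems over $C_n \rtimes_s C_2$]{A short proof of the direct and inverse zero-sum theorems over $C_n \rtimes_s C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avelar, Brochero Mart\'inez and Ribas determined the $\eta$-constant, the Gao constant and the Erd\H os--Ginzburg--Ziv constant of $C_n \rtimes_s C_2$, together with the extremal sequences. We give a short proof of their theorems. The only results it quotes are the Erd\H os--Ginzburg--Ziv theorem for cyclic groups and the classical description of its extremal sequences. The proof also covers the dihedral groups and the family that was excluded in the original work.
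\end{abstract}

\maketitle

\section{Introduction}

A long enough sequence over a finite group $G$ contains a subsequence whose terms, suitably ordered, multiply to $1$. \emph{Zero-sum problems} ask how long is long enough when the length of the subsequence is restricted (the direct problem), and what the longest exceptions look like (the inverse problem). The model for both is the theorem of Erd\H os, Ginzburg and Ziv \cite{EGZ} on cyclic groups. This paper shows that for the non-abelian groups $C_n \rtimes_s C_2$, both problems reduce to that model by elementary arguments.

\subsection{Definitions and notation}

A \emph{sequence} $S = g_1 \bd \ldots \bd g_\ell$ over $G$ is a finite multiset, and $|S| = \ell$ is its length. The bold dot denotes concatenation, and $g^{[k]}$ stands for $k$ copies of $g$. Different copies of an element count as different terms. We write $\pi(S)$ for the set of products of all the terms of $S$, taken in all orders. The sequence $S$ is
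\begin{itemize}
\item \emph{product-one} if $1 \in \pi(S)$, and \emph{$k$-product-one} if also $|S| = k$;
\item \emph{short} if $1 \le |S| \le \exp(G)$;
\item \emph{product-one free} if no non-empty subsequence is product-one;
\item \emph{$k$-product-one free}, or just \emph{$k$-free}, if no subsequence is $k$-product-one.
\end{itemize}
The \emph{small Davenport constant} $\dd(G)$ is the largest length of a product-one free sequence. The constants $\eta(G)$, $\s(G)$ and $\E(G)$ are the least lengths that force a product-one subsequence which is, respectively, short, of length $\exp(G)$, and of length $|G|$.

\subsection{Background}

Interest in these constants for non-abelian groups comes largely from the equalities
\begin{equation}\label{eq:conj}
\s(G) = \eta(G) + \exp(G) - 1 \qquad \text{and} \qquad \E(G) = \dd(G) + |G|,
\end{equation}
which go back to conjectures of Gao \cite{Ga2} and of Zhuang and Gao \cite{ZhGa}. For dihedral groups, $\E(G)$ was found in \cite{Bas,GaLu}, and Oh and Zhong \cite{OhZh} solved the inverse problems for $\s(G)$ and $\E(G)$. The work closest to ours is the following.
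\begin{itemize}
\item Avelar, Brochero Mart\'inez and Ribas \cite{AMR} proved the three theorems below for $s \not\equiv \pm 1 \pmod n$, apart from one family. They rely on the theorem of Oh and Zhong, on the inverse theorem for $\dd(C_n \rtimes_s C_2)$ from \cite{MR}, and on a structure theorem for $n$-free sequences of length $2n-k$ over $C_n$ \cite{Ga1}.
\item Oh, Ribas, Zhao and Zhong \cite{ORZZ} settled the remaining family by means of the DeVos--Goddyn--Mohar theorem \cite{DGM}.
\item For non-abelian groups with a cyclic subgroup whose index is the least prime divisor of $|G|$, Qu, Wang and Li \cite{QWL} determined $\s(G)$ and $\eta(G)$, and Qu \cite{Qu} solved the inverse problems for $\dd(G)$ and $\E(G)$. Both papers quote the value of $\E(G)$ from work of Qu, Gao and Li, and \cite{Qu} also uses the DeVos--Goddyn--Mohar theorem.
\end{itemize}

\subsection{The group $C_n \rtimes_s C_2$ and the main results}

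Throughout, $s^2 \equiv 1 \pmod n$, $s \not\equiv 1 \pmod n$, and
\[
G = G_{n,s} = \langle x,y \mid x^2 = y^n = 1,\ yx = xy^s \rangle .
\]
This group is non-abelian of order $2n$. Its exponent is $n$ for $n$ even and $2n$ for $n$ odd. We call the elements of $\langle y \rangle$ \emph{rotations} and all other elements \emph{reflections}, whatever their order. A \emph{basis} of $G$ is a pair $(\alpha,\beta)$ of generators with $\alpha^2 = \beta^n = 1$ and $\beta\alpha = \alpha\beta^s$.

\begin{theorem}\label{thm:eta}
Let $n \ge 8$. Then $\eta(G) = n+1$. The sequences of length $n$ without a short product-one subsequence are exactly the sequences $\beta^{[n-1]} \bd \alpha\beta^t$, where $(\alpha,\beta)$ is a basis and $t \in \Z$.
\end{theorem}

\begin{theorem}\label{thm:direct}
Let $n \ge 8$. Then $\E(G) = 3n$. Moreover, $\s(G) = 2n$ for $n$ even and $\s(G) = 3n$ for $n$ odd.
\end{theorem}

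\begin{theorem}\label{thm:inverse}
Let $n \ge 8$, and suppose that
\begin{center}
{\rm (a)} $n$ is even and $L = n$, \quad or \quad {\rm (b)} $n$ is even and $L = 2n$, \quad or \quad {\rm (c)} $n$ is odd and $L = 2n$.
\end{center}
Then the $L$-product-one free sequences of length $L+n-1$ over $G$ are exactly the sequences
\begin{equation}\label{eq:form}
(\beta^{t_1})^{[L-1]} \bd (\beta^{t_2})^{[n-1]} \bd \alpha\beta^{t_3},
\end{equation}
where $(\alpha,\beta)$ is a basis, $t_1,t_2,t_3 \in \Z$ and $\gcd(t_1-t_2,n) = 1$.
\end{theorem}

It follows that $\dd(G) = n$ and that both equalities in \eqref{eq:conj} hold. These statements are known, and our contribution is the proof. It quotes no zero-sum theorem on non-abelian groups and no addition theorem of Kneser type. In \cite{AMR}, the last two theorems carry the hypothesis $\gcd(n,s+1) > 3$ for $n$ odd. A reader who wants only the results of \cite{AMR} can skip Subsection \ref{sub:three}, which serves to remove it.

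All the work goes into Theorem \ref{thm:inverse}, since the other two follow from it in a few lines. For $n$ even, we pair the terms modulo $\langle y^2 \rangle$. This pairing is used in \cite{AMR} for the modular $2$-groups, and the rigidity of the resulting products is exploited in \cite[Section 3]{QWL} and \cite[Lemma 2.4]{Qu}. We show that it gives the whole inverse theorem for $\s(G)$, for all $s$ at once. For $n$ odd, we treat the dihedral group by a count that rests on one remark: a symmetric subset of $\Z_n$ containing $0$ has odd size. We then remove the centre one prime at a time, whereas \cite{AMR} removes it in a single step. With a quotient of prime order, any two reflections can be placed in different blocks, and no case analysis on the number of reflections is needed in this step.

Section \ref{sec:aux} contains the facts on cyclic groups and the reduction of the direct problem to the inverse one. Section \ref{sec:eta} deduces Theorem \ref{thm:eta} from the other two theorems. These are proved in Section \ref{sec:even} for $n$ even and in Section \ref{sec:odd} for $n$ odd.

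\section{Auxiliary results}\label{sec:aux}

The first lemma is the only result that we use without proof.

\begin{lemma}\label{lem:egz}
Let $k \ge 2$.
\begin{enumerate}[\rm (a)]
\item {\rm (\cite{EGZ})} Every sequence of length $2k-1$ over $C_k$ has a $k$-product-one subsequence. Hence, by repeated extraction, every sequence of length $jk+k-1$ has $j$ disjoint ones.
\item {\rm (\cite{YP}, \cite[Lemma 4]{BD})} Every $k$-free sequence of length $2k-2$ over $C_k$ has the form $a^{[k-1]} \bd b^{[k-1]}$ with $\langle ab^{-1} \rangle = C_k$.
\end{enumerate}
\end{lemma}

The following consequence is also known (see \cite[Lemma 2.1]{Qu}).

\begin{lemma}\label{lem:cyclic}
For $n \ge 3$, every $2n$-free sequence $S$ of length $3n-2$ over $C_n$ has the form $a^{[2n-1]} \bd b^{[n-1]}$ with $\langle ab^{-1} \rangle = C_n$.
\end{lemma}

\begin{proof}
The complement of an $n$-product-one subsequence of $S$ is $n$-free. So Lemma \ref{lem:egz} gives $S = T \bd a^{[n-1]} \bd b^{[n-1]}$ with $|T| = n$ and $\langle ab^{-1} \rangle = C_n$. Since $a^nb^n = 1$, the sequence $T$ does not contain both $a$ and $b$. Suppose it has a term $g \notin \{a,b\}$, and write $g = a^ib^{1-i}$ with $2 \le i \le n-1$. Then $T' = g \bd a^{[n-i]} \bd b^{[i-1]}$ is an $n$-product-one subsequence of $S$. Its complement contains $a$ and $b$, so it equals $a^{[n-1]} \bd b^{[n-1]}$. Thus $T = T'$ contains both $a$ and $b$, a contradiction. Hence $T$ is $a^{[n]}$ or $b^{[n]}$.
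\end{proof}

In the rest of this section, $L \in \{n,2n\}$ is a multiple of $\exp(G)$. A sequence over $G$ is \emph{$L$-standard} if it equals
\[
a^{[L-1]} \bd b^{[n-1]} \bd c, \qquad \text{where } B = \langle ab^{-1} \rangle \text{ has order } n, \quad a,b \in B, \quad c \notin B.
\]
Such a sequence is $L$-free: no product-one subsequence contains $c$, the only term outside $B$, and $a^{L-j}b^j = (ab^{-1})^{-j} \neq 1$ for $1 \le j \le n-1$. By the next lemma, the $L$-standard sequences are exactly those in \eqref{eq:form}.

\begin{lemma}\label{lem:basis}
If $\beta \in G$ has order $n$, then $(x,\beta)$ is a basis. If $n$ is odd, then also $\langle \beta \rangle = \langle y \rangle$.
\end{lemma}

\begin{proof}
This is clear if $\langle \beta \rangle = \langle y \rangle$. Otherwise $G = \langle \beta \rangle \langle y \rangle$, so $\langle \beta \rangle \cap \langle y \rangle$ is central and has index $2$ in $\langle y \rangle$. Thus $n$ is even and $y^2$ is a central element of $G$ lying in $\langle \beta \rangle$. This forces $s \equiv 1 + n/2 \pmod n$, and $n/2$ is even because $s$ is odd. So $z = y^{n/2}$ is the unique involution $\beta^{n/2}$ of $\langle \beta \rangle$, and $x \notin \langle \beta \rangle$. Since $G/\langle z \rangle$ is abelian and $G = \langle x,\beta \rangle$ is not, we have $x\beta x = \beta z = \beta^s$.
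\end{proof}

\begin{lemma}\label{lem:direct}
Let $n \ge 4$. If every $L$-free sequence of length $L+n-1$ is $L$-standard, then no sequence of length $L+n$ is $L$-free.
\end{lemma}

\begin{proof}
Such a sequence would consist of a standard sequence $a^{[L-1]} \bd b^{[n-1]} \bd c$ and one more term, which differs from $a$ because $a^L = 1$. Deleting a copy of $a$ would leave a standard sequence in which $a$ occurs $L-2$ times. But the multiplicities in a standard sequence are $L-1$, $n-1$ and $1$.
\end{proof}

To prove Theorems \ref{thm:direct} and \ref{thm:inverse}, it therefore suffices to show that \emph{every $L$-free sequence of length $L+n-1$ is $L$-standard}.

\section{The $\eta$-constant: Proof of Theorem \ref{thm:eta}}\label{sec:eta}

We use Theorems \ref{thm:direct} and \ref{thm:inverse}, whose proofs do not depend on this section, and the usual device of padding with the identity. Let $L = \exp(G)$. If $S$ has no short product-one subsequence, then $1$ is not a term of $S$ and $1^{[L-1]} \bd S$ is $L$-free. So $|S| \le n$ by Theorem \ref{thm:direct}. If $|S| = n$, then $1^{[L-1]} \bd S$ is $L$-standard. Comparing multiplicities gives $S = \beta^{[n-1]} \bd c$, where $\beta$ has order $n$ and $c \notin \langle \beta \rangle$. By Lemma \ref{lem:basis}, this is the stated form. Conversely, every sequence of that form is product-one free. \qed

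\section{The direct and inverse theorems: The case $n$ even}\label{sec:even}

Let $n = 2k \ge 8$ and $N = \langle y^2 \rangle \simeq C_k$. Since $s$ is odd, $G/N \simeq C_2 \times C_2$. In this section, a \emph{pair} consists of two terms from the same coset of $N$, taken in a fixed order. Its product lies in $N$.

\subsection{The constant $\s(G)$: Proof of Theorem \ref{thm:inverse}(a)}

Let $S$ be $n$-free of length $2n-1 = 4k-1$, and form as many disjoint pairs as possible. At most one term is left over in each coset, so there are $2k-1$ or $2k-2$ pairs. Their products form a $k$-free sequence over $N$. By Lemma \ref{lem:egz}, there are $2k-2$ pairs, with products
\[
u^{[k-1]} \bd v^{[k-1]}, \qquad \langle uv^{-1} \rangle = N,
\]
and three terms $a,b,c$ from different cosets are left over. We speak of $u$-pairs and $v$-pairs.

The products have this shape for every maximal choice of pairs, and since $k \ge 3$, any $2k-3$ of them determine the last one. Exchanging $a$ with a paired term from its coset affects only one pair, so it cannot change the product of that pair. Hence \emph{every term of $S$ in $aN$ equals $a$}, and likewise for $b$ and $c$. Note also that the terms of $S$ generate $G$, because the subgroup they generate contains $N$ and meets three of its cosets. So they do not all commute.

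\begin{claim}
Let $Q$ be a subsequence of length $4$ with $\pi(Q) \subset N$ which meets at most one $u$-pair.
\begin{enumerate}[\rm (i)]
\item If $Q$ meets at most one $v$-pair, then $\pi(Q) = \{uv\}$. In particular, the terms of $Q$ commute.
\item If $Q$ meets two $v$-pairs, then $\pi(Q) \subset \{uv, v^2\}$.
\end{enumerate}
\end{claim}

Indeed, write $w \in \pi(Q)$ as $w = u^iv^{2-i}$ with $1 \le i \le k$. Suppose that $2 \le i \le k$ in case (i), or that $2 \le i \le k-1$ in case (ii). Then we can choose $k-i$ of the $u$-pairs and $i-2$ of the $v$-pairs disjoint from $Q$. Together with $Q$, they give $n$ terms with product $wu^{k-i}v^{i-2} = 1$, which is impossible. The remaining values $i = 1$ and $i = k$ give $w = uv$ and $w = v^2$. This proves the claim.

Suppose that $S$ has a term $g$ in the fourth coset. By (i) for $Q = a \bd b \bd c \bd g$, every such term equals $(abc)^{-1}uv$, and $a,b,c,g$ commute. Then all terms of $S$ commute, a contradiction. So every pair is $a^{[2]}$, $b^{[2]}$ or $c^{[2]}$. One of $u,v$ is the square of only one of $a,b,c$. After renaming, all $u$-pairs are $a^{[2]}$ and some $v$-pair is $b^{[2]}$. Then $ab = ba$ by (i).

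Suppose that $c^{[2]}$ is also one of the pairs. Then $c^2 = b^2 = v$, and $ac = ca$ by (i). So $bc \neq cb$, which means that neither $bcbc$ nor $cbcb$ equals $v^2$. By (ii), both equal $uv$. As $v$ commutes with $b$ and $c$, we obtain
\[
(uv)^2 = (bcbc)(cbcb) = v^4 .
\]
Thus $(uv^{-1})^2 = 1$, contrary to $k \ge 3$.

Hence $S = a^{[n-1]} \bd b^{[n-1]} \bd c$. The element $ab^{-1}$ lies outside $N$ and its square $uv^{-1}$ generates $N$, so $B = \langle ab^{-1} \rangle$ has order $n$. Being abelian of index $2$ in a non-abelian group, $B$ is its own centralizer, and so $a,b \in B$. Finally, $c \notin B$ because $a,b,c$ generate $G$. Thus $S$ is $n$-standard, and $\s(G) = 2n$ by Lemma \ref{lem:direct}. \qed

\subsection{The constant $\E(G)$: Proof of Theorem \ref{thm:inverse}(b)}

Let $S$ be $2n$-free of length $3n-1$. By part (a), the complement of any $n$-product-one subsequence is $n$-standard. Since $\s(G) = 2n$, such a subsequence $T$ exists, and we write $S = T \bd a^{[n-1]} \bd b^{[n-1]} \bd c$ accordingly.

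Suppose that $T$ has a term $g \notin \{a,b\}$. At least $3n-7 \ge 2n$ terms lie outside $W = a^{[2]} \bd b^{[2]} \bd c \bd g$, so some $n$-product-one subsequence is disjoint from $W$. Then an $n$-standard sequence contains $W$, which is impossible. Also, $T$ does not contain both $a$ and $b$, since $a^nb^n = 1$. So $T$ is $a^{[n]}$ or $b^{[n]}$. Thus $S$ is $2n$-standard, and $\E(G) = 3n$ by Lemma \ref{lem:direct}. \qed

\section{The direct and inverse theorems: The case $n$ odd}\label{sec:odd}

Let $n$ be odd, and put $n_1 = \gcd(n,s+1)$ and $n_2 = \gcd(n,s-1)$. These numbers are coprime, $n = n_1n_2$ and $n_1 \ge 3$. The element $y^{n_1}$ is central, and conjugation by any reflection inverts $y^{n_2}$. The following proposition completes the proofs of Theorems \ref{thm:direct} and \ref{thm:inverse}.

\begin{proposition}\label{prop:odd}
For odd $n \ge 5$, every $2n$-free sequence $S$ of length $3n-1$ over $G$ is $2n$-standard.
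\end{proposition}

Let $f$ be the number of reflections in $S$. Lemma \ref{lem:egz}(a) excludes $f = 0$, and if $f = 1$ then $S$ is standard by Lemma \ref{lem:cyclic}. So we assume that $f \ge 2$ and look for a contradiction, arguing by induction on $n$.

\subsection{The dihedral case: Proof of Proposition \ref{prop:odd} for $n_2 = 1$}

Here $s \equiv -1 \pmod n$. We call $j \in \Z_n$ the \emph{exponent} of $y^j$ and of $y^jx$. A sequence of even length is \emph{balanced} if its terms can be given signs so that the signed sum of the exponents is $0$ and exactly half of the reflections are positive. For instance, two equal reflections form a balanced pair, and so do two rotations whose exponents agree up to sign. A concatenation of balanced sequences is balanced.

\emph{A balanced sequence that contains a reflection is product-one.} To see this, list the reflections with alternating signs, starting with a positive one. Put the positive rotations at the front, and the negative rotations just after the first reflection.

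This passage to signed sums is customary for dihedral groups, and Steps 1 and 3 below are in the spirit of known arguments on plus-minus weighted sums (see \cite{AGS}). The count in Step 2 plays the part that the DeVos--Goddyn--Mohar theorem plays in \cite[Lemma 2.7]{Qu}.

\medskip\noindent
\textbf{Step 1.} \emph{Any $n$ reflections, and any $n+1$ terms, contain a balanced subsequence of length $2$ or $4$.}

Among $n$ reflections, either two are equal or all exponents occur, and then we use $0-1-2+3 = 0$. Now take $n+1$ terms that contain no balanced pair and fewer than $n$ reflections. The number $r$ of rotations among them satisfies $2 \le r \le (n+1)/2$. So there are $r(n+1-r) \ge 2(n-1) > n$ ways to choose one rotation and one reflection, and two choices have the same sum of exponents. As no element is repeated, these two choices share no term. Their four terms form a balanced sequence.

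\medskip\noindent
\textbf{Step 2.} \emph{$S$ has a balanced subsequence $U$ with $|U| \le n+1$ that contains a reflection, and a balanced pair $P$ disjoint from $U$.}

If $f \ge n$, Step 1 gives $U$ with $|U| \le 4$. At least $3n-5 > n + (n+1)/2$ terms remain, and they contain a balanced pair.

Let $f < n$, and let $b_1,\dots,b_f$ be the exponents of the reflections. There are $3n-1-f \ge 2n$ rotations. At most $2n-1$ of them equal $1$, so at least $n-f$ have non-zero exponent. Split the exponents of the rotations into pairs $(a_j,a_j')$, $1 \le j \le \ell$, with at most one left over, in such a way that at least $n-f$ pairs differ from $(0,0)$. Put
\[
A_j = \{0,\ \pm(a_j + a_j'),\ \pm(a_j - a_j')\}, \qquad X = A_1 + \dots + A_\ell \subset \Z_n .
\]
For a subgroup $H$ of $\Z_n$, consider the chain
\begin{equation}\label{eq:chain}
H = X_0 \subset X_1 \subset \dots \subset X_\ell = H + X, \qquad X_j = H + A_1 + \dots + A_j .
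\end{equation}
Since $X_j = -X_j$ and $n$ is odd, each $X_j$ consists of an odd number of cosets of $H$. So every strict inclusion in \eqref{eq:chain} adds at least two cosets.

Take first $H = \{0\}$. At most $(n-1)/2$ inclusions are strict, and the summands $A_j$ with $X_j = X_{j-1}$ can be omitted without changing $X$. Hence each element of $X$ is a signed sum of the exponents of an even number, at most $n-1$, of rotations. If $b_i - b_j \in X$ for some $i \neq j$, this gives $U$. At least $n+1$ rotations then remain, and two equal ones give $P$.

Suppose instead that $X$ contains no such difference. Now take $H = \{h \in \Z_n : h + X = X\}$, and let $d$ be its index. As $H \subset X$, the $b_i$ are distinct modulo $H$, and $X$ misses the $f-1$ cosets $b_i - b_1 + H$ with $i \ge 2$. Let $e$ be the number of pairs $(a_j,a_j')$ not contained in $H$. Each of them gives a strict inclusion in \eqref{eq:chain}. Indeed, $X_j = X_{j-1}$ implies $X + A_j = X$, so $A_j \subset H$, so $2a_j, 2a_j' \in H$, and so $a_j,a_j' \in H$. Therefore $1 + 2e \le d - (f-1)$, that is,
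\[
2e + f \le d .
\]
If $H = \{0\}$, then $e \ge n-f$ and $d = n$, which contradicts $f < n$. So $|H|$ and $d$ are both odd and greater than $1$, and $n = d|H| \ge d + |H| + 1$. The number of rotations with exponent in $H$ is then at least
\[
(3n-1-f) - 1 - 2e \ \ge\ 3n-2-d \ \ge\ 2n + |H| - 1 .
\]
By Lemma \ref{lem:egz}(a), some $2n$ of them have product $1$. This is impossible, and Step 2 follows.

\medskip\noindent
\textbf{Step 3.} As long as $|U| \le 2n-4$, at least $n+1$ terms lie outside $U \bd P$, and Step 1 lets us add $2$ or $4$ of them to $U$ while keeping it balanced. We arrive at $|U| \in \{2n-2, 2n\}$. Then $U \bd P$ or $U$ is a $2n$-product-one subsequence of $S$, a contradiction. \qed

\subsection{The inductive step: Proof of Proposition \ref{prop:odd} for $n_2 > 1$}\label{sub:step}

Let $p$ be a prime divisor of $n_2$, and put $m = n/p$. Since $s \equiv 1 \pmod p$, there is a homomorphism $\phi \colon G \to \Z_p$ with $\phi(x) = 0$ and $\phi(y) = 1$. Its kernel is $K = \langle x,y^p \rangle \simeq G_{m,s}$, and $\gcd(m,s+1) = n_1$. We assume here that $m \ge 5$, which holds at every stage of the induction if $n_1 > 3$. Then Proposition \ref{prop:odd} holds for $K$, and $\E(K) = 3m$ by Lemma \ref{lem:direct}. A \emph{block} is a subsequence of $S$ of length $p$, taken in a fixed order, whose product lies in $K$.

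\medskip\noindent
\textbf{Step A.} \emph{Each coset of $K$ contains at most $M = 2n+m-1$ terms of $S$.}

Since $\phi(y^{n_1}) \neq 0$, each coset has the form $zK$ with $z$ central. Suppose it contains $2n+m = 2m(p-1) + 3m$ terms. Dividing them by $z$ and applying $\E(K) \le 3m$ repeatedly, we find $p$ disjoint subsequences of $S$ of length $2m$, each with product $z^{2m}$. Together they have length $2n$ and product $z^{2n} = 1$, which is impossible.

\medskip\noindent
\textbf{Step B.} \emph{For any two reflections $g_1, g_2$ of $S$, there are disjoint blocks $T_1,\dots,T_{3m-1}$ with $g_1$ in $T_1$ and $g_2$ in $T_2$.}

We adapt the original argument of \cite{EGZ}. List the other $3n-3$ terms coset by coset. By Step A, the terms in positions $i$ and $i+M$ lie in different cosets. This gives
\[
3n-3-M = m(p-1) - 2 \ge 2(p-1)
\]
pairs, each with two different values of $\phi$. They are disjoint because $3n-3-M < M$. Adding a two-element set enlarges any non-empty proper subset of $\Z_p$, so a sum of $p-1$ two-element sets is all of $\Z_p$. We can therefore complete $g_1$ to a block by choosing one term from each of $p-1$ pairs, and complete $g_2$ by using $p-1$ other pairs. The $(3m-3)p + p-1$ terms outside these two blocks contain $3m-3$ further disjoint blocks, by Lemma \ref{lem:egz}(a).

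\medskip\noindent
\textbf{Step C.} The products of these blocks form a $2m$-free sequence of length $3m-1$ over $K$. By induction it is standard, so it equals
\[
u^{[2m-1]} \bd v^{[m-1]} \bd w, \qquad u,v \in \langle y^p \rangle .
\]
At least one of $T_1, T_2$, say $T_1$, has product $u$ or $v$. Put $t = n_2/p$, so that $m = n_1t \ge 2t+1$. We can thus choose two disjoint families of blocks, the first containing $T_1$, each made of $m-t$ blocks with product $u$ and $t$ blocks with product $v$. Each family has $n$ terms, and its product is
\[
h = u^{m-t}v^t = (u^{-1}v)^t \in \langle y^{n_2} \rangle .
\]
Write out the terms of the first family, and cut the list just after its first reflection. This gives $h = h_1h_2$, where $h_1$ is a reflection. Insert the second family at the cut (similar insertions appear in \cite[Section 4]{ORZZ} and \cite[Lemma 2.8]{Qu}). We obtain $2n$ terms with product
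\[
h_1 h h_2 = h^{-1} h_1 h_2 = 1,
\]
a contradiction. \qed

\subsection{The remaining case: Proof of Proposition \ref{prop:odd} for $m = 3$}\label{sub:three}

Now $n = 3p$ and $K$ is the dihedral group $D_6$ of order $6$. This group has one extra extremal sequence \cite{OhZh}, and we include the verification.

\begin{lemma}\label{lem:D6}
A $6$-free sequence of length $8$ over $D_6 = G_{3,-1}$ is either standard or equal to $1^{[5]} \bd x \bd yx \bd y^2x$. Moreover, $\E(D_6) \le 9$.
\end{lemma}

\begin{proof}
As before, we may assume that the sequence has $f \ge 2$ reflections. It has no balanced subsequence of length $6$ containing a reflection. Note that $\pm1\pm1$ takes every value in $\Z_3$, and that any three rotations contain a balanced pair.

If $f$ is even, split the sequence into four pairs, each of two rotations or two reflections. At most two have product $1$. Choose three pairs that include two with product different from $1$ and include a pair of reflections. Their union is balanced, a contradiction. If $f \in \{5,7\}$, set aside a balanced pair so that five reflections remain. Some four of these have multiplicities $4$, $2+2$ or $2+1+1$, and are therefore balanced, again a contradiction.

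So $f = 3$. The five rotations contain two disjoint balanced pairs, so the reflections are distinct. If a rotation $g \neq 1$ occurred, then $g$, two reflections, a balanced pair of other rotations and one more rotation would be balanced. This proves the first assertion.

Finally, from any nine terms we can delete one so that the number of reflections left is neither $1$ nor $3$. Hence $\E(D_6) \le 9$.
\end{proof}

Steps A and B thus remain valid, and Step C gives a contradiction whenever the block products form a standard sequence. So, for every choice of $g_1$ and $g_2$, five blocks have product $1$, and the products of the other three are the three reflections of $K$. Call these blocks \emph{even} and \emph{odd}, respectively. The same description holds after a block is reordered, so reordering does not change its product. Hence the terms within each block commute.

We have $G = K \times Z$, where $Z = \langle y^3 \rangle \simeq C_p$ is central. By the \emph{component} of a term we mean its projection to $K$. The components in an odd block with product $w$ commute with $w$, so they lie in $\{1,w\}$.

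Suppose an even block has a non-trivial component. Then it has two, and they generate the same subgroup of $K$ because they commute. So two reflections $w,w'$ of $K$ commute with neither of them. Take this block, three more even blocks, and the odd blocks with products $w$ and $w'$. These $2n$ terms include two disjoint non-commuting pairs, and all their products lie in the commutator subgroup $G' = \langle y^p \rangle \simeq C_3$. Put one pair at the beginning and the other at the end. Swapping within these pairs gives products $h$, $\gamma h$, $h\gamma'$ and $\gamma h\gamma'$ with $\gamma,\gamma' \in G' \setminus \{1\}$. One of them is $1$, a contradiction.

So the even blocks lie in $Z$. Hence $T_1$ and $T_2$ are odd, and $g_1, g_2$ have different components. As $g_1, g_2$ were arbitrary, $S$ has only three reflections. The other $8p-3 \ge 7p-1$ terms of the blocks then lie in $Z$. By Lemma \ref{lem:egz}(a), some $6p = 2n$ of them have product $1$. This contradiction completes the proof. \qed

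\end{document}
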